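\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Res}{Res}

\title{Points of bounded height on K3 surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Luijk conjectured that a K3 surface of geometric Picard rank one over a number field has an open subset with asymptotically $c\log B$ rational points of height at most $B$. We show that this is false, and that no fixed power of $\log B$ can replace $\log B$. The counterexamples have degree two and are Zariski dense in a ten-dimensional family.
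\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$, with a multiplicative height attached to an ample line bundle. For an open subset $U\subset X$ let $N_U(k,B)$ be the number of points of $U(k)$ of height at most $B$. Batyrev and Manin \cite{BM} conjectured that for every $\varepsilon>0$ some non-empty $U$ satisfies $N_U(k,B)=O(B^\varepsilon)$, and McKinnon \cite{McK} deduced this from Vojta's conjecture. The usual probabilistic count predicts a power of $\log B$. This finer prediction is easily upset by an elliptic fibration or an infinite automorphism group, since either can spread a curve with many points over the whole surface, as in the work of Bogomolov--Tschinkel \cite{BoT}. Neither exists in geometric Picard rank one. For that case van Luijk \cite{vLtalk} conjectured a positive answer to the following question.

\begin{question*}
Suppose that $X$ has geometric Picard rank one. Are there a non-empty open subset $U\subset X$ and a constant $c\ge 0$ such that $N_U(k,B)=(c+o(1))\log B$?
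\end{question*}

Surfaces of Picard rank one with infinitely many rational points were constructed in \cite{vL}. The points found there lie on a curve, which can be removed from $U$. For recent work on density in higher dimension see \cite{Gong,HK4}. In this paper we answer the question negatively.

Let $\cP\subset\mathbb A^{28}$ be the space of tuples $s=(Q_1,Q_2,Q_3,F)$ of three ternary quadratic forms and one ternary cubic form such that $F(Q_1,Q_2,Q_3)$ defines a smooth plane sextic. It parametrizes the K3 surfaces
\[
X_s\colon\quad w^2=F\bigl(Q_1(x,y,z),Q_2(x,y,z),Q_3(x,y,z)\bigr),
\]
which have ten moduli.

\begin{theorem}\label{thm:count}
There is a Zariski dense set of points $s\in\cP(\Qb)$ for which $X=X_s$ has geometric Picard rank one and the following property. For every $A>0$ there is a number field $k_A$, over which $X$ is defined, such that
\[
\lim_{B\to\infty}\frac{N_U(k,B)}{(\log B)^A}=\infty
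\]
for every finite extension $k/k_A$ and every non-empty open subset $U\subset X_k$.
\end{theorem}

So the conjecture can be repaired neither by changing the exponent nor by enlarging the field. The geometric statement behind this is the following.

\begin{theorem}\label{thm:geom}
There is a Zariski dense set of points $s\in\cP(\Qb)$ for which $X_s$ has Picard rank one and is the image of an elliptic surface that has an elliptic base curve and infinitely many sections.
\end{theorem}

Producing points from the multiples of a non-torsion section is the method of Harris--Tschinkel \cite{HT} and Bogomolov--Tschinkel \cite{BoT}. We apply it on a cover of $X$. Every K3 surface is covered by curves of genus one, but Faltings' theorem makes such a family useless when its base has genus at least two. The branch curve of $X_s$ maps with degree four to the cubic $F=0$ (for low degree maps from plane curves see \cite{DK}), and the tangent lines of this cubic yield a family whose base has genus one.

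In Section \ref{sec:family} we show that the very general $X_s$ has Picard rank one. The family of genus one curves is constructed in Section \ref{sec:fibration}. To give it a section we impose nine Noether--Lefschetz conditions on a quadratic twist. In Section \ref{sec:loci} we show that they can be met, using the density argument of Green \cite{CHM} at a nodal surface. This leaves one modulus, and in Section \ref{sec:rank} we show that $X_s$ acquires no new divisor class along it. Here we use the Ax--Schanuel theorem in the manner of Baldi--Klingler--Ullmo \cite{BKU}; see also \cite{KU}. Both theorems are proved in Section \ref{sec:count}.

\smallskip
\noindent\textbf{Notations: }Varieties are complex unless another field is named, and $\Qb\subset\CC$. The intersection pairing of a surface is written $\langle\ ,\ \rangle$. We fix a primitive third root of unity $\zeta$.

\section{Background on variations of Hodge structure}

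Let $M$ be a smooth irreducible variety carrying a polarized variation of $\ZZ$-Hodge structure. Its \emph{connected monodromy group} $G_M$ is the identity component of the Zariski closure of the image of $\pi_1(M)$. If $G_M$ is trivial, then local period maps are constant, by the theorem of the fixed part. A point is \emph{Hodge generic} if its Mumford--Tate group is maximal. The remaining points form a countable union of proper analytic subsets.

\begin{theorem}[Deligne, Andr\'e \cite{And92}]\label{thm:normal}
The group $G_M$ is semisimple, and it is a normal subgroup of the Mumford--Tate group at every Hodge generic point.
\end{theorem}

Let $\check D$ be the $G_M(\CC)$-orbit of a Hodge filtration. Local period maps $\Phi$ take values in $\check D$.

\begin{theorem}[Bakker--Tsimerman {\cite[Theorem 1.1]{BaT}}]\label{thm:AS}
Let $Z\subset M$ be an irreducible analytic germ which is Zariski dense in $M$. Then every algebraic subvariety of $M\times\check D$ containing the graph of $\Phi|_Z$ has dimension at least $\dim Z+\dim\check D$.
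\end{theorem}

Indeed, the cited theorem says that otherwise $Z$ lies in a proper weak Mumford--Tate subvariety of $M$, and such subvarieties are algebraic. We also need to specialize Picard ranks.

\begin{theorem}[Andr\'e \cite{And96}, Maulik--Poonen {\cite[Theorem 1.1]{MP}}]\label{thm:MP}
A smooth proper family over an irreducible $\Qb$-variety has a fiber over a $\Qb$-point whose Picard rank equals that of the geometric generic fiber.
\end{theorem}

\section{Cubics in three conics}\label{sec:family}

For $s\in\cP$ we write $f=F(Q_1,Q_2,Q_3)$, $C=\{f=0\}$ and $E=\{F=0\}$. A common zero of the $Q_i$ would be a singular point of $C$. Hence
\[
\varphi=(Q_1:Q_2:Q_3)\colon\PP^2\to\PP^2
\]
is a finite morphism of degree four. If $F_i$ are the partial derivatives of $F$, then
\begin{equation}\label{eq:chain}
df=\textstyle\sum_iF_i(Q_1,Q_2,Q_3)\,dQ_i .
\end{equation}
In particular $E$ is smooth. Let $T$ be the variation of rank $21$ on $\cP$ formed by the primitive cohomology $H^2_{\rm prim}(X_s,\QQ)$.

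\begin{proposition}\label{prop:generic}
The period map of $T$ has generic rank ten, the very general $X_s$ has Picard rank one, and the connected monodromy group of $T$ is $\SO(T)$.
\end{proposition}

\begin{proof}
We compute at the Fermat point $Q=(x^2,y^2,z^2)$, $F=a^3+b^3+c^3$, using residues on weighted projective space \cite{Ste}. Put $P=w^2-f$ and let $\Omega$ be the standard form on $\PP(1,1,1,3)$. Then $T_\CC$ has the basis
\[
[i,j,k]=\Res\frac{x^{i-1}y^{j-1}z^{k-1}\,\Omega}{P^{(i+j+k+3)/6}},\qquad 1\le i,j,k\le5,\quad i+j+k\in\{3,9,15\}.
\]
These are eigenvectors with distinct characters for the group $\mu_6^3$ scaling $x,y,z$. Complex conjugation sends the line of $[i,j,k]$ to that of $[6-i,6-j,6-k]$. The holomorphic form is $\omega=[1,1,1]$.

Up to permutations, varying $F$ moves $f$ in the directions $x^4y^2$ and $x^2y^2z^2$, and varying $Q$ moves it in the direction $x^4yz$. So the first derivatives of $\omega$ include the ten permutations of $[5,3,1]$, $[3,3,3]$ and $[5,2,2]$, and the period map has rank at least ten. The rank is at most $28-9-9=10$, because coordinates can be changed in both planes.

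Let $N\subset T_\CC$ be the space of classes that stay of type $(1,1)$ near the Fermat point. Then $N^\perp$ contains all derivatives of $\omega$ along $\cP$. It is stable under conjugation and under permutations of $x,y,z$, which preserve the family. Thus it contains the classes above, $[1,1,1]$, $[5,5,5]$ and the three permutations of $[1,4,4]$. Only the six permutations of $[3,4,2]$ remain. Consider the members
\[
f=(x^2+uyz)^3+y^6+z^6+v(x^2+uyz)^2y^2
\]
of the family. At $u=v=0$ we have
\[
\partial_u\partial_v\,\omega=\Res\Bigl(\frac{2x^2y^3z}{P^2}+\frac{6x^8y^3z}{P^3}\Bigr)\Omega=\Bigl(2-\frac32\Bigr)[3,4,2].
\]
Here we used the reduction formula $\Res(A\,\partial_xP\,\Omega/P^3)=\frac12\Res(\partial_xA\,\Omega/P^2)$ with $A=x^3y^3z$. Hence $N=0$, and the very general Picard rank is one.

At a Hodge generic point $T$ is therefore the transcendental part of $H^2$. Its rank is odd, so by Zarhin \cite{Zar} its endomorphism algebra is a totally real field, of some degree $e$ dividing $21$. The nearby periods then lie in a quadric of dimension $21/e-2$, which forces $e=1$. In this case the Hodge group is $\SO(T)$, again by \cite{Zar}. This group is simple and the period map is not constant, so Theorem \ref{thm:normal} gives the last claim.
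\end{proof}

\section{Genus one fibrations over an elliptic curve}\label{sec:fibration}

For $p\in E$ let $\ell_p$ be the tangent line, and write $\ell_p\cdot E=2p+r(p)$. With a flex as origin, $r$ is multiplication by $-2$, so it is \'etale. The preimage of $\ell_p$ under $\varphi$ is the conic
\[
\Gamma_p=\Bigl\{\textstyle\sum_iF_i(p)Q_i=0\Bigr\}.
\]
Its determinant $\Delta(p)$ is a section of $\cO_E(6)$, which has degree $18$. These conics form a surface
\[
S=\{(p,\xi)\mid \xi\in\Gamma_p\}\subset E\times\PP^2.
\]
Let $h$ and $H$ be the pullbacks to $S$ of $\cO_E(1)$ and $\cO_{\PP^2}(1)$. Adjunction gives $K_S=2h-H$.

\begin{lemma}\label{lem:sing}
If $(p,\xi)$ is a singular point of $S$, then $p$ is a flex and $\xi$ is a singular point of $\Gamma_p$.
\end{lemma}

\begin{proof}
The second assertion is clear. Suppose that $p$ is not a flex. The equation of $\ell_p$ and its derivative along $E$ then define two distinct lines through $p$. Both contain $\varphi(\xi)$, so $\varphi(\xi)=p$ and $\xi\in C$. By \eqref{eq:chain} the curve $C$ is singular at $\xi$, a contradiction.
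\end{proof}

\begin{lemma}\label{lem:branch}
The divisor of $f$ on $S$ is $2C_1+C_2$, where $C_1$ and $C_2$ are effective Cartier divisors and $C_2$ is a smooth curve of class $2(H+h)$.
\end{lemma}

\begin{proof}
The surface $S$ is the pullback under $\varphi$ of the ruled surface $R=\{(p,q)\mid q\in\ell_p\}$. On $R$ the divisor of $F(q)$ is $2R_1+R_2$, where $R_1=\{q=p\}$ and $R_2=\{q=r(p)\}$. Let $C_i$ be the pullback of $R_i$. Then $C_2\cong C\times_{E,r}E$ is \'etale over $C$, hence smooth.

The surface $R$ parametrizes lines in $\mathcal V=\ker(\cO_E^3\to\cO_E(2))$, and $R_1$ corresponds to $\cO_E(-1)\subset\mathcal V$. The quotient of this inclusion is $\cO_E(-1)$. So $R_1$ is the zero locus of $\cO_R(-1)\to\cO_E(-1)$, and $C_1\sim 2H-h$. Therefore $C_2\sim6H-2C_1\sim2(H+h)$.
\end{proof}

\begin{definition}
Let $\eta$ be a line bundle of order two on $E$. We denote by $\varpi\colon Y\to S$ the double cover branched along $C_2$ that is defined by the square root $\cO_S(H+h)\otimes\eta$ of $\cO_S(C_2)$. We write $\iota$ for its involution and $\pi\colon Y\to E$ for the projection.
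\end{definition}

The general fiber of $\pi$ is a double cover of a conic branched at four points, so it has genus one. Let $E'\to E$ be the \'etale double cover trivializing $\eta$. By Lemma \ref{lem:branch}, the pullback of $f$ to $Y\times_EE'$ is the square of a section of $3H$. This gives a surjective morphism
\begin{equation}\label{eq:cover}
Y\times_EE'\longrightarrow X_s .
\end{equation}

The dualizing sheaf of $Y$ is $K_Y=\pi^*(\cO_E(3)\otimes\eta)$. The Hessian of $F$ cuts out the nine flexes, and $H^0(\eta)=H^1(\eta)=0$. Hence evaluation at the flexes is an isomorphism
\begin{equation}\label{eq:eval}
H^0(Y,K_Y)=H^0(E,\cO_E(3)\otimes\eta)\xrightarrow{\ \sim\ }\CC^9 .
\end{equation}

Suppose now that the conics over the nine flexes are smooth. Then $S$ and $Y$ are smooth by Lemmas \ref{lem:sing} and \ref{lem:branch}. As $K_Y$ is a pullback from $E$, the fibration $\pi$ is relatively minimal and each of its sections has self-intersection $-9$. We decompose
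\[
H^2(Y,\QQ)=\varpi^*H^2(S,\QQ)\oplus W,
\]
where $W$ is the $(-1)$-eigenspace of $\iota$. The first summand is of type $(1,1)$, since $S$ is birationally ruled. The second is orthogonal to the fiber class and to the ample class $\varpi^*(H+h)$. So $W$ is a polarized Hodge structure with $h^{2,0}=9$.

\begin{lemma}\label{lem:primitive}
Some class $\gamma_0\in H^2(Y,\ZZ)$ has degree one on the fibers of $\pi$.
\end{lemma}

\begin{proof}
Let $j\colon S^\circ\to S$ be the complement of $C_2$, and let $\ZZ^-$ be the sign local system of the double cover on $S^\circ$. There is an exact sequence
\[
0\to\ZZ\to\varpi_*\ZZ\to j_!\ZZ^-\to0 .
\]
Since $C_2$ is ample, $S^\circ$ is a smooth affine surface and has the homotopy type of a two-dimensional complex. By Poincar\'e duality $H^1_c(S^\circ,\ZZ^-)=0$, and $H^2_c(S^\circ,\ZZ^-)=H_2(S^\circ,\ZZ^-)$ is torsion free. Thus $H^2(S,\ZZ)$ is a direct summand of $H^2(Y,\ZZ)$.

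The conic bundle $S\to E$ has a section by Tsen's theorem. So some linear form on $H^2(S,\ZZ)$, and hence on $H^2(Y,\ZZ)$, takes the value one on the fiber class. Poincar\'e duality on $Y$ gives $\gamma_0$.
\end{proof}

\section{Hodge loci near a nodal surface}\label{sec:loci}

We want to make classes of $W$ algebraic. We do this near the point $s_0$ given by
\[
F=a^3+b^3+c^3+3abc,\qquad Q=(x^2-2yz,\ y^2-2zx,\ z^2-2xy).
\]
This cubic is smooth. Near $s_0$ its flexes $e_1(s),\dots,e_9(s)$ vary holomorphically. We put $t_i(s)=\Delta(e_i(s))$, using any local trivialization.

\begin{lemma}\label{lem:special}
The point $s_0$ lies in $\cP$. There, each $\Gamma_{e_i}$ has rank two and its vertex is not on $C$, and $\Delta$ has divisor $2\sum_ie_i$. The differentials $dt_1,\dots,dt_9$ are linearly independent at $s_0$.
\end{lemma}

\begin{proof}
At a common zero of the $Q_i$ we would have $(xyz)^2=8(xyz)^2$. So one coordinate would vanish, and then all would. Hence $\varphi$ is a morphism.

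The cyclic permutation of $x,y,z$ and the map $\operatorname{diag}(1,\zeta,\zeta^2)$ act linearly on $(Q_1,Q_2,Q_3)$. The induced action preserves $F$ and is transitive on the flexes. At the flex $(0:1:-1)$ the tangent line is $-a+b+c=0$, and the conic is
\[
(y+z)^2-2x(y+z)-x^2=0 .
\]
It has rank two and vertex $(0:1:-1)$, where $f=F(2,1,1)=16\neq0$. By symmetry the same holds at all flexes.

The section $\Delta$ is not zero. Indeed, the determinant of $\alpha Q_1+\beta Q_2+\gamma Q_3$ is the cubic form $-(\alpha^3+\beta^3+\gamma^3+\alpha\beta\gamma)$, while the dual curve of $E$ is an irreducible sextic. The map $p\mapsto\ell_p$ has vanishing derivative at a flex, so $\Delta$ vanishes to order at least two at each $e_i$. As its degree is $18$, its divisor is $2\sum e_i$. By \eqref{eq:chain}, a singular point of $C$ would be a singular point of some $\Gamma_p$, hence one of the nine vertices. So $C$ is smooth.

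Finally fix $F$ and move each $Q_l$ in the direction $c_l\,yz$. The derivative of the determinant at a conic of rank two is a non-zero multiple of evaluation at the vertex. Six of the vertices satisfy $yz=0$. The other three belong to the tangent lines $-a+\zeta^jb+\zeta^{2j}c=0$. For these, $dt_i$ is a non-zero multiple of $-c_1+\zeta^jc_2+\zeta^{2j}c_3$, and these three linear forms are independent. Repeating this with $zx$ and $xy$ shows that $(dt_1,\dots,dt_9)$ is surjective.
\end{proof}

We describe the family near $s_0$. Choose a local coordinate $\tau$ on the curves $E$, centered at $e_i(s)$, and scale the equation of the tangent line so that it is constant modulo $\tau^2$. Then
\[
\Delta=t_i(s)+\tau^2g(s,\tau)
\]
with $g$ a unit, after multiplying $t_i$ by a unit. Completing squares in the conic, we see that near the vertex the surfaces $S$ are given by
\begin{equation}\label{eq:node}
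\xi_1^2+\xi_2^2+\xi_3^2=t_i(s).
\end{equation}
The vertex is not on the branch curve. Choosing $\eta$ continuously, we find that $Y$ has eighteen nodes at $s_0$, exchanged in pairs by $\iota$. Each is deformed as in \eqref{eq:node}, and there are no other singularities.

Complete $t=(t_1,\dots,t_9)$ to local coordinates $(v,t)\in\CC^{19}\times\CC^9$ centered at $s_0$. Let $\BB=\BB'\times\BB''$ be a small polydisc with coordinates $(v,u)$, mapping to $\cP$ by $t_i=u_i^2$. Put $\BB^\circ=\{u_1\cdots u_9\ne0\}$. Over $\BB$ the nodes have a simultaneous resolution \cite{Ati}, which we choose compatibly with $\iota$. This gives a smooth family over $\BB$. We use it to identify all the groups $H^2(Y,\ZZ)$ and all the spaces $W$, and we trivialize $T$ over $\BB$ as well. For $\lambda\in W_\RR$ let
\[
Z_\lambda=\{b\in\BB\mid\lambda\text{ is of type }(1,1)\text{ at }b\}.
\]

For $u_i\neq0$ let $\nu_i$ be the class of the vanishing sphere $u_i\cdot S^2\subset\CC^3$ in the chart \eqref{eq:node} at one of the two nodes over $e_i$. Put $\delta_i=\nu_i-\iota\nu_i\in W$.

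\begin{proposition}\label{prop:loci}
After shrinking $\BB$, the following hold.
\begin{enumerate}
\item At a point of $\BB^\circ$, no non-zero class in $W^{2,0}$ is orthogonal to all $\delta_i$.
\item There is a non-empty open set $\Lambda\subset W_\RR$ such that for $\lambda\in\Lambda$ the locus $Z_\lambda$ is the graph of a holomorphic map $\BB'\to\BB''$, depending continuously on $\lambda$. The union of these graphs contains a neighborhood of $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega_1,\dots,\omega_9$ be a holomorphic frame of $W^{2,0}$ over $\BB$. In the chart \eqref{eq:node} write
\[
\omega_j=a_{ij}(b,\xi)\,\Res\frac{d\xi_1\,d\xi_2\,d\xi_3}{\xi_1^2+\xi_2^2+\xi_3^2-u_i^2}
\]
with $a_{ij}$ holomorphic. By \eqref{eq:eval} the matrix $(a_{ij}(0,0))$ is invertible. The substitution $\xi=u_i\xi'$ gives
\[
\langle\delta_i,\omega_j(b)\rangle=2\int_{\nu_i}\omega_j(b)=u_i\,g_{ij}(b),
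\]
where $g_{ij}(b)$ is a non-zero constant times the mean value of $a_{ij}(b,u_i\xi')$ over $\xi'\in S^2$. So $g_{ij}$ is holomorphic and $(g_{ij}(0))$ is invertible. This proves (1).

The locus $Z_\lambda$ is the zero set of $\Psi(b,\lambda)=(\langle\lambda,\omega_j(b)\rangle)_j\in\CC^9$. For $\lambda_0=\sum_i\delta_i$ we have $\Psi(0,\lambda_0)=0$, and $\partial\Psi/\partial u$ is invertible there. The implicit function theorem gives graphs $u=u(v,\lambda)$ for $\lambda$ in a neighborhood $\Lambda$ of $\lambda_0$. By the Hodge decomposition at $b=0$, the real linear map $\Psi(0,\cdot)\colon W_\RR\to\CC^9$ is surjective. Hence $(v,\lambda)\mapsto(v,u(v,\lambda))$ is a submersion at $(0,\lambda_0)$, which proves (2).
\end{proof}

\section{Keeping the Picard rank equal to one}\label{sec:rank}

Marking a flex of $E$ and a point of order two defines a finite \'etale cover of $\cP$ over $\Qb$. On it $\eta$ exists in the family, rigidified along the flex, and so do the surfaces $Y$. Let $\cS$ be a component to which $\BB\to\cP$ lifts with our choice of $\eta$. Let $\cS^\circ\subset\cS$ be the open subset where the conics over all flexes are smooth. Then $\BB^\circ\to\cS^\circ$ is a local isomorphism, and $T\oplus W$ is a polarized variation on $\cS^\circ$. Let $G$ be its connected monodromy group.

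\begin{lemma}\label{lem:product}
The group $G$ contains $\SO(T)\times\{1\}$.
\end{lemma}

\begin{proof}
We work at a Hodge generic point of $\BB^\circ$. The group $G$ is semisimple and surjects onto $\SO(T)$ by Proposition \ref{prop:generic}. So exactly one almost simple factor $G_0$ of $G_\CC$ acts non-trivially on $T$, and $G_0\to\SO(T)$ is an isogeny. Being unique, $G_0$ is defined over $\QQ$. For the same reason it is normalized by the monodromy and, by Theorem \ref{thm:normal}, by the Mumford--Tate group. We must show that $G_0$ acts trivially on $W$.

Let $\rho_i$ be the monodromy around $t_i=0$. It is trivial on $T$, because $X_s$ stays smooth. By the Picard--Lefschetz formula it acts on $W$ as the reflection in $\delta_i$. For $g\in G_0$ the commutator $[g,\rho_i]$ lies in the finite kernel of $G_0\to\SO(T)$. Since $G_0$ is connected, the commutator is trivial. Thus $G_0$ preserves the line spanned by $\delta_i$, and hence fixes $\delta_i$.

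Let $W'$ be the orthogonal complement of the invariants $W^{G_0}$. It is a monodromy-stable Hodge substructure, orthogonal to all $\delta_i$. By Proposition \ref{prop:loci}(1) it is of type $(1,1)$, so its intersection form is definite. The monodromy preserves a lattice in $W'$ and therefore acts on it through a finite group. Hence $G_0$ acts trivially on $W'$, and $W'=0$.
\end{proof}

\begin{proposition}\label{prop:span}
Let $\lambda\in\Lambda$. Suppose that $Z_\lambda$ contains a Hodge generic point $b_1\in\BB^\circ$ at which the period map of $T$ has rank ten. Then the lines $T^{2,0}_b$, for $b\in Z_\lambda$, span $T_\CC$.
\end{proposition}

\begin{proof}
Identify a small connected neighborhood $Z$ of $b_1$ in $Z_\lambda$ with its image in $\cS^\circ$. Let $M$ be the smooth locus of its Zariski closure. The hypotheses on $b_1$ hold at very general points of $Z$. So after moving $b_1$ and shrinking $Z$ we may assume $Z\subset M$.

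The point $b_1$ is Hodge generic for both $\cS^\circ$ and $M$. By Theorem \ref{thm:normal}, the connected monodromy group $G_M$ of $T\oplus W$ on $M$ is normal in $G$. Since $Z$ has codimension nine and the period map of $T$ has rank ten, this period map is not constant on $Z$. So $G_M$ acts non-trivially on $T$. By Lemma \ref{lem:product} and normality,
\[
G_M=\SO(T)\times G'
\]
for a group $G'$ acting on $W$. Accordingly $\check D=\check D_T\times\check D'$, where $\check D_T\subset\PP(T_\CC)$ is the quadric of isotropic lines. Write $\Phi=(\Phi_T,\Phi')$ for the local period map of $M$ at $b_1$.

Let $V'\subset M\times\check D'$ be the algebraic subset on which $\lambda$ is orthogonal to the smallest step of the Hodge filtration of $W$. The graph of $\Phi'$ is a submanifold of codimension $\dim\check D'$. Near $(b_1,\Phi'(b_1))$ it meets $V'$ exactly in the graph of $\Phi'|_Z$. So an irreducible component $V'_0$ of $V'$ containing the latter graph satisfies
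\[
\dim V'_0\le\dim Z+\dim\check D'.
\]
Suppose that $\Phi_T(Z)$ lies in a hyperplane $L$. Then the graph of $\Phi|_Z$ lies in $V_0'\times(\check D_T\cap L)$, which has dimension at most $\dim Z+\dim\check D-1$. This contradicts Theorem \ref{thm:AS}.
\end{proof}

\begin{proposition}\label{prop:complex}
Every non-empty Zariski open subset $\cS'\subset\cS^\circ$ has a complex point at which $X$ has Picard rank one and $\pi\colon Y\to E$ has two sections $\sigma_0,\sigma_1$ with $\langle\sigma_0,\sigma_1\rangle>0$.
\end{proposition}

\begin{proof}
Let $V_b\subset W$ be the span of the projections to $W$ of the classes of all fiber components of $\pi$ at $b$. After shrinking $\cS'$, the components of the singular fibers are parametrized by a finite \'etale cover of $\cS'$. Then $V_b$ is locally constant on $\cS'$.

By Proposition \ref{prop:loci}(2) there are $\lambda_1\in\Lambda$ and a point $b_1\in Z_{\lambda_1}$ over $\cS'$ to which Proposition \ref{prop:span} applies. Its conclusion is witnessed by $21$ points of $Z_{\lambda_1}$, so it also holds for all $\lambda$ close to $\lambda_1$.

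Let $\gamma_0$ be as in Lemma \ref{lem:primitive}. Choose integral classes $w_n\in W$ with $w_n/n\to\lambda_1$. For large $n$ put
\[
\gamma=\gamma_0+w_n,\qquad\lambda=\frac{\gamma-\iota\gamma}{2n}.
\]
Then $\gamma$ is integral of fiber degree one, and $\lambda$ is as close to $\lambda_1$ as we wish. In particular $Z_\lambda$ meets a fixed neighborhood of $b_1$ over $\cS'$ on which $V_b$ is constant. The periods along the connected manifold $Z_\lambda$ span $T_\CC$. So each non-zero class of $T$ is of type $(1,1)$ only on a proper analytic subset of $Z_\lambda$. By Baire's theorem there is a point $b\in Z_\lambda$ in our neighborhood at which $X$ has Picard rank one.

At $b$ the class $\gamma$ is of type $(1,1)$, because $\lambda$ and all $\iota$-invariant classes are. So it is the class of a divisor of fiber degree one. By Riemann--Roch on the generic fiber, $\gamma$ is the class of a section $\sigma$ plus a vertical divisor.

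Suppose that $\sigma-\iota\sigma$ is torsion on the generic fiber. Then its class is a rational combination of fiber components, and so $\lambda\in V_b$. But the classes in $V_b$ are of type $(1,1)$ on an open set, whereas $Z_\lambda$ has codimension nine. Hence $\sigma-\iota\sigma$ has infinite order, and $\pi$ has infinitely many sections. They have self-intersection $-9$, so their classes would be linearly independent if they were pairwise disjoint. Thus two of them meet.
\end{proof}

\section{Counting points}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Let $\cP'\subset\cP$ be a non-empty open subset defined over $\Qb$, and apply Proposition \ref{prop:complex} to its preimage $\cS'$ in $\cS^\circ$. The point obtained and the two sections are defined over a finitely generated extension of $\Qb$. Spread them out over an irreducible $\Qb$-variety mapping to $\cS'$. Intersection numbers are constant in this family. So Theorem \ref{thm:MP} gives a $\Qb$-point at which $X$ still has Picard rank one and $\langle\sigma_0,\sigma_1\rangle>0$.

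These two sections are distinct, since sections have negative self-intersection. Take $\sigma_0$ as zero section. In characteristic zero the $m$-torsion of the N\'eron model is \'etale and separated over the base. On a relatively minimal elliptic surface a non-zero torsion section is therefore disjoint from the zero section. So $\sigma_1$ has infinite order. The surface $Y\times_EE'\to E'$ and the morphism \eqref{eq:cover} have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $X$ and $Y'=Y\times_EE'\to X$ be as in the previous proof, and let $A>0$. Fix an origin on $E'$. The group $E'(\Qb)$ has infinite rank \cite{FJ}. Choose a number field $k_A$ over which all our data, including $\sigma_0$ and $\sigma_1$, are defined and such that $E'(k_A)$ has rank greater than $2A$. The multiples of $\sigma_1$ give infinitely many sections of $Y'\to E'$, all defined over $k_A$.

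Let $k$ and $U$ be as in the statement. The morphism $Y'\to X$ is generically finite. So only finitely many curves on $Y'$ are contracted or mapped into $X\setminus U$. Hence one of our sections gives a non-constant $k$-morphism $\psi\colon E'\to X$ whose image meets $U$.

Let $\hat h$ be the N\'eron--Tate height on $E'$. The logarithmic height of $\psi(P)$ is at most $c\,(\hat h(P)+1)$ for some constant $c>0$. If $E'(k)$ has rank $m$, then the number of $P\in E'(k)$ with $c\,(\hat h(P)+1)\le\log B$ is at least a positive multiple of $(\log B)^{m/2}$ for large $B$. All but finitely many of these points map into $U$, and the fibers of $\psi$ have bounded size. Therefore
\[
N_U(k,B)\gg(\log B)^{m/2}.
\]
Since $m>2A$, the theorem follows.
\end{proof}

\begin{remark}
The proof gives neither explicit equations nor an example over $\QQ$. The points we count lie in the image of $Y'(k)$, which is a thin set. Theorem \ref{thm:count} therefore leaves open a version of the question in which thin sets may be removed. It is also compatible with the conjecture of Batyrev and Manin.
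\end{remark}

\end{document}
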